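\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\zm}{\zeta_{\max}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Global stability in the Lugiato-Lefever equation]{Global stability and the exact comb region of the Lugiato-Lefever equation with normal dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
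We determine the detunings and pump strengths at which the Lugiato-Lefever equation (LLE) with normal dispersion can sustain a frequency comb. They are exactly those at which it has three constant solutions. For all other values every solution of finite energy converges to a constant, whatever the size of the initial value and of the dispersion. We then allow pumps of arbitrary shape, which covers two-mode pumping. Every such pump has a globally attracting stationary state if and only if no cavity mode is detuned by more than $\sqrt3$ times the damping. At any detuning a sufficiently strong pump also produces a globally attracting state, whose intensity minimum is pinned at a minimum of the pump. Further consequences are a Liouville theorem on the line and an explicit global stability criterion for the extended LLE with a transport potential. The main tool is a family of Lyapunov functionals whose dissipation can be written as a sum of squares.
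\end{abstract}

\keywords{Nonlinear Schr\"odinger equation, frequency combs, Lyapunov functional, global attractor}

\maketitle

\section{Introduction}

Light circulating in a laser-driven ring resonator with a Kerr nonlinearity is described by the Lugiato-Lefever equation \cite{LL}
\begin{equation}\label{LLE}
\iu\partial_t u=-d\partial_x^2u+(\zeta-\iu\mu)u-|u|^2u+\iu f_0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Here $\zeta$ is the detuning, $\mu>0$ the damping and $f_0$ the pump strength. The dispersion is called anomalous if $d>0$ and normal if $d<0$. A frequency comb is a persistent state that is not constant in $x$. A basic question about the model is for which $\zeta$ and $f_0$ such states exist. For normal dispersion, numerical studies find dark pulses, fronts and patterns in the region of optical bistability, where \eqref{LLE} has three constant solutions \cite{GBCC,PKGG}. Such computations cannot exclude isolated branches, breathers or chaotic states elsewhere.

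A second laser, acting on the mode $k_1\in\N$ with detuning $\zeta_1$, leads to
\begin{equation}\label{dual}
\iu\partial_t u=-d\partial_x^2u+(\zeta-\iu\mu)u-|u|^2u+\iu f_0+\iu f_1\eu^{\iu(k_1x-\nu_1t)},
\end{equation}
where $\nu_1=\zeta-\zeta_1+dk_1^2$, cf.\ \cite{GJKR,TMM}. Now one wants to know whether the field locks to the beat of the two lasers, and whether the locked state is unique. For $|f_1|\ll|f_0|$, Bengel, Pelinovsky and Reichel \cite{BPR} derived from \eqref{dual} the extended LLE
\begin{equation}\label{ext}
\iu\partial_t u=-d\partial_x^2u+\iu\epsilon V(x)\partial_xu+(\zeta-\iu\mu)u-|u|^2u+\iu f_0 .
\end{equation}
They proved that, for small $\epsilon$, nondegenerate combs are pinned at the simple zeros of an effective potential, and they determined their local stability. They also asked for criteria that apply when $|\epsilon|$ is not small.

This paper studies all three equations for normal dispersion, without perturbing from a known comb and for initial values of any size. The results, stated precisely in Section~\ref{sec:results}, are the following.
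\begin{itemize}
\item Theorems~\ref{thm:exist} and \ref{thm:global} show that the comb region of \eqref{LLE} is the open bistability region. Inside it, stationary combs exist for all small $|d|$. Outside it, every solution converges to a constant. Theorem~\ref{thm:line} is a version on the real line.
\item Theorem~\ref{thm:sqrt3} gives a necessary and sufficient condition on the detunings under which every pump profile has a globally attracting state. Theorem~\ref{thm:strong} treats weak and strong pumps at any detuning. Both apply to \eqref{dual} with no restriction on $f_1/f_0$.
\item Theorem~\ref{thm:ext} gives an explicit condition on $\epsilon V'$, independent of $d$, under which \eqref{ext} has no pinned combs and all solutions converge.
\end{itemize}

The closest earlier results concern stationary solutions only. Mandel and Reichel \cite{MR} proved that these are constant when $\zeta$ lies outside an explicit interval, which grows like $|d|^{-2}$ as $d\to0$. Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} proved existence of locked states of \eqref{dual}, and uniqueness for large $|\zeta|$ or small pumps. Branches of combs are constructed in \cite{Godey,MR}, and pulses near the conservative limit in \cite{BdR1,BdR2}. The stability theorems in \cite{BdR1,BPR,HJPR,SS} are local, and the recent description of the pinning dynamics in \cite{Bengel} requires small $\epsilon$ and data near the translates of a stable wave. For damped and driven Schr\"odinger equations in general, global attractors were constructed in \cite{Ghidaglia,KK,Laurencot,Wang}. We know of no earlier theorem that identifies the attractor for large forcing.

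Our functional combines two classical ideas: the energy equation of the damped Schr\"odinger equation \cite{Ghidaglia,Wang} and the energy relative to a given solution \cite{Dafermos}. We add a multiple $\alpha$ of the squared $L^2$-distance. For $\alpha=\sqrt3$ the sign of the dissipation comes from a sector inequality for the cubic nonlinearity that is known in Ginzburg-Landau theory \cite{OY}. For a constant state $u_*$ we take $\alpha=2/|u_*|^2$ instead. The resulting condition turns out to be exactly the condition that there is no other constant state.

\section{Main results}\label{sec:results}

Rescaling $t$, $u$ and the coefficients reduces any $\mu>0$ to $\mu=1$. We assume throughout:
\begin{itemize}
\item[(A1)] $d<0$ and $\mu=1$.
\end{itemize}
A solution is a mild solution in $C([0,T),H^1(\T,\C))$, see Appendix~\ref{app:cauchy}.

\begin{Definition}
A stationary solution $u_*$ is \emph{globally attracting} if every solution exists for all $t\ge0$ and converges to $u_*$ in $H^1$, uniformly for initial values in bounded sets. It is \emph{globally exponentially attracting}, with rate $\gamma>0$, if there is $C>0$ such that all solutions satisfy
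\[
\|u(t)-u_*\|_{H^1}\le C\eu^{-\gamma t}\bigl(\|u(0)-u_*\|_{H^1}+\|u(0)-u_*\|_{H^1}^2\bigr),\qquad t\ge0 .
\]
\end{Definition}

We begin with \eqref{LLE} and let $f_0\in\R\setminus\{0\}$. The constant solutions are $u_*=f_0/(1+\iu(\zeta-\rho))$, where $\rho=|u_*|^2>0$ runs through the real roots of
\[
P(r)=r\bigl(1+(\zeta-r)^2\bigr)-f_0^2 .
\]
The discriminant of $P$ is
\[
\Theta(\zeta,f_0)=4\zeta(\zeta^2+9)f_0^2-4(1+\zeta^2)^2-27f_0^4 .
\]
There are three constant solutions exactly in the bistability region $\{\Theta>0\}$, which is given by
\begin{equation}\label{cusp}
\zeta>\sqrt3,\qquad \Bigl|f_0^2-\tfrac{2}{27}\zeta(\zeta^2+9)\Bigr|<\tfrac2{27}(\zeta^2-3)^{3/2}.
\end{equation}

\begin{Theorem}\label{thm:exist}
Let $\Theta(\zeta,f_0)>0$. Then there is $d_0>0$ such that \eqref{LLE} has a non-constant even stationary solution for every $d\in(-d_0,0)$.
\end{Theorem}

Our main theorem is the converse, for the full time-dependent problem.

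\begin{Theorem}\label{thm:global}
Let $d<0$ be arbitrary.
\begin{itemize}
\item[(i)] If $\Theta(\zeta,f_0)<0$, the constant solution $u_*$ of \eqref{LLE} is globally exponentially attracting. With $\rho=|u_*|^2$, the rate can be taken as
\[
\gamma=\frac{\delta}{\delta+\rho/2+2/\rho},\qquad\text{where}\quad \delta=\frac{3\rho}{4}+\frac1\rho-\zeta>0 .
\]
\item[(ii)] If $\Theta(\zeta,f_0)=0$, every solution of \eqref{LLE} is global and converges in $H^1$ to a constant solution.
\end{itemize}
\end{Theorem}

Thus a comb of any kind, whether stationary, travelling, breathing or chaotic, exists for some $d<0$ if and only if \eqref{cusp} holds. Since $\gamma$ does not depend on $d$, part (i) carries over to an infinitely long cavity.

\begin{Theorem}\label{thm:line}
Let $\Theta(\zeta,f_0)<0$. Let $u\in C(J,H^2_{\rm loc}(\R))\cap C^1(J,L^2_{\rm loc}(\R))$ solve \eqref{LLE} for $x\in\R$ and $t\in J$, and suppose that
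\[
M=\sup_{t\in J,\ y\in\R}\|u(t)\|_{H^2(y,y+1)}<\infty .
\]
If $J=[0,\infty)$, then $\|u(t)-u_*\|_{L^\infty(\R)}\le C\eu^{-\gamma t/4}$, where $C$ depends only on $M,d,\zeta,f_0$. If $J=\R$, then $u\equiv u_*$.
\end{Theorem}

In particular there are no dark solitons, fronts or other non-constant bounded travelling waves when $\Theta<0$.

Next we allow a general pump $f\in L^2(\T,\C)$ and a drift $c\in\R$:
\begin{equation}\label{gen}
\iu\partial_t u=-d\partial_x^2u+\iu c\,\partial_xu+(\zeta-\iu)u-|u|^2u+\iu f(x).
\end{equation}
In the frame moving with speed $c=\nu_1/k_1$, equation \eqref{dual} has this form with $f=f_0+f_1\eu^{\iu k_1x}$, and locked states become stationary. The detuning of the $k$-th mode and the largest detuning are
\[
\zeta^{(k)}=\zeta+dk^2-ck,\qquad \zm=\max_{k\in\Z}\zeta^{(k)} .
\]

\begin{Theorem}\label{thm:sqrt3}
Equation \eqref{gen} has a globally attracting stationary solution for every $f\in L^2$ if and only if $\zm\le\sqrt3$. If $\zm<\sqrt3$, this solution is globally exponentially attracting.
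\end{Theorem}

\begin{Remark}
The value $\sqrt3$ is the classical bistability threshold of a single Kerr mode. By Theorem~\ref{thm:sqrt3}, the interaction of infinitely many modes does not lower it. The case $\zeta=c=0$ is the weakly damped defocusing cubic Schr\"odinger equation. Its global attractor in $H^1(\T)$ is therefore a single point, for every damping and every time-independent force. Appendix~\ref{app:dim} treats dimensions two and three.
\end{Remark}

Above the threshold, multistability is confined to a bounded window of pump powers.

\begin{Theorem}\label{thm:strong}
Let $\zeta,c\in\R$ be arbitrary, and let $g\in C(\T,\C)$ not vanish identically on any interval. There are $0<R_1<R_2$ such that, for $R\in(0,R_1)\cup(R_2,\infty)$, equation \eqref{gen} with $f=Rg$ has a globally exponentially attracting stationary solution $u_R$. Moreover,
\[
R^{-1/3}u_R\to \iu g|g|^{-2/3}\quad\text{uniformly on $\T$ as } R\to\infty ,
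\]
where the limit is understood to be $0$ at the zeros of $g$.
\end{Theorem}

Consequently the minimum points of $|u_R|$ accumulate only at minimum points of $|g|$. Our last result concerns the extended equation, under the assumption:
\begin{itemize}
\item[(A2)] $V\in C^1(\T,\R)$ and $b:=\|\epsilon V'\|_{L^\infty}<2$.
\end{itemize}

\begin{Theorem}\label{thm:ext}
Assume \textup{(A2)} and put $\sigma=(1-b/2)(1-b/4)$. Let $u_*$ be a constant solution of \eqref{ext} and $\rho=|u_*|^2$. If
\begin{equation}\label{extcond}
\zeta<\Bigl(1-\frac1{4\sigma}\Bigr)\rho+\frac\sigma\rho ,
\end{equation}
then $u_*$ is globally exponentially attracting for \eqref{ext}. If $\sigma>1/4$ and $\zeta<\sqrt{4\sigma-1}$, then \eqref{extcond} holds for every $f_0\neq0$.
\end{Theorem}

\begin{Remark}
For $b=0$, condition \eqref{extcond} is the sharp condition $\delta>0$. It involves neither $d$ nor the mean of $\epsilon V$. In \cite[Appendix A]{BPR}, equation \eqref{ext} is obtained by neglecting a term in an equation with a phase-modulated pump $f_0\eu^{\iu\phi(x)}$. That equation has the form \eqref{gen}, so Theorems~\ref{thm:sqrt3} and \ref{thm:strong} apply to it at any modulation depth.
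\end{Remark}

In summary, the comb region for one pump and the threshold for global locking under arbitrary pumps are both determined exactly when $d<0$. We do not describe the dynamics inside \eqref{cusp}. Nor do we settle the question of \cite{BPR} when $\|\epsilon V'\|_{L^\infty}\ge2$. For $d>0$ Theorem~\ref{thm:global} is false, because patterns bifurcate from a unique constant solution \cite{Godey,LL}, and our method gives no information on the comb region.

\section{Examples}\label{sec:examples}

We evaluate the results for $d=-0.1$ and $f_0=2$, the values used in the simulations of \cite{Bengel,BPR,GJKR}. Condition \eqref{cusp} becomes $\zeta_-<\zeta<\zeta_+$ with $\zeta_-\approx2.72$ and $\zeta_+\approx4.06$. Outside this interval all solutions of \eqref{LLE} converge to a constant. For comparison, \cite[Theorem 2]{MR} excludes stationary combs outside an interval of about $[-5\cdot10^8,\,9\cdot10^7]$. The dark pulse computed in \cite{Bengel} has $\zeta=3.5$, in agreement with Theorem~\ref{thm:global}. The value $\zeta=4.5$, listed for $d=-0.1$ in the caption of Figure~2 of the February 2023 preprint of \cite{BPR}, is excluded for $f_0=2$, and we take it to be a misprint.

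Theorem~\ref{thm:global} also proves a conjecture from \cite[Section 3]{GJKR}. Consider the continuum of locked states of \eqref{dual} that starts at $f_1=0$ from a constant $u_*$ with $P'(|u_*|^2)\ne0$, for a fixed speed $c\neq0$. By \cite[Theorem 6]{GJKR}, it either extends to all $f_1\ge0$ or contains a second solution at $f_1=0$, and likewise for $f_1\le0$. It was conjectured there that the first case occurs for $c=k_1=1$ and $\zeta\in\{2.4,\,2.6,\,4.2\}$. A second solution would be a travelling wave of \eqref{LLE} different from $u_*$. Hence the first case occurs whenever $d<0$ and $\Theta<0$, which includes these three values.

Now let two adjacent modes be pumped, so that $k_1=1$ and
\[
\zeta^{(k)}=\zeta+k(\zeta_1-\zeta)+dk(k-1).
\]
If $|\zeta-\zeta_1|\le2|d|$, then $\zm=\max\{\zeta,\zeta_1\}$. In this case \eqref{dual} has a globally attracting locked state for all $f_0,f_1$ if and only if both detunings are at most $\sqrt3$. For $f_0f_1\ne0$ this state has infinitely many spectral lines. Indeed, it is clearly not a single mode. If it had a lowest mode $m$ and a highest mode $m'>m$, the cubic term would contain the modes $2m-m'$ and $2m'-m$. Only the pump could balance them, but their distance is at least $3$. For arbitrary detunings and $f_0=f_1=R$ large, Theorem~\ref{thm:strong} gives a globally attracting dark pulse pinned at $x=\pi$, with $R^{-2/3}|u_R|^2\to|2\cos(x/2)|^{2/3}$.

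Finally, take $V(x)=0.1+0.5\cos x$ as in \cite{BPR}, and $|\epsilon|\le1$. Then $\sigma\ge21/32$. By Theorem~\ref{thm:ext}, all solutions of \eqref{ext} converge to the constant state if $\zeta\le1.27$, for all $f_0\ne0$ and $d<0$.

\section{Proof of the existence result}\label{sec:exist}

We use the real inner product $\langle v,w\rangle=\RT\int_\T v\bar w\,dx$ and write $\|\cdot\|_p$ for the $L^p$-norm. Equation \eqref{gen} reads
\begin{equation}\label{abstract}
\partial_tu=\iu\bigl(Au+|u|^2u\bigr)-u+f,\qquad A=-|d|\partial_x^2-\iu c\,\partial_x-\zeta .
\end{equation}
The operator $A$ is self-adjoint with domain $H^2$, and $A\eu^{\iu kx}=-\zeta^{(k)}\eu^{\iu kx}$. For $v\in H^1$ we understand $\langle Av,v\rangle$ as the quadratic form. It satisfies
\begin{equation}\label{garding}
\langle Av,v\rangle\ge-\zm\|v\|_2^2,\qquad \langle Av,v\rangle\ge\tfrac{|d|}{2}\|v'\|_2^2-C\|v\|_2^2 .
\end{equation}
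Stationary solutions are the zeros of $\Phi_1$, where
\[
\Phi_\theta(u)=u+(A+\iu)^{-1}\bigl(|u|^2u-\iu\theta f\bigr),\qquad\theta\in[0,1].
\]
These maps are compact perturbations of the identity on $H^1$. For the Leray-Schauder degree and index we refer to \cite{Deimling}.

\begin{Lemma}\label{lem:degree}
Every zero of $\Phi_\theta$ satisfies $\|u\|_{H^1}\le C\|f\|_2$, and $\Phi_1$ has degree $1$ on large balls. In particular, \eqref{gen} has a stationary solution in $H^2$. If $c=0$ and $f$ is even, the same holds in the space of even functions.
\end{Lemma}

\begin{proof}
Testing $(A+\iu)u+|u|^2u=\iu\theta f$ with $\bar u$ gives
\[
\langle Au,u\rangle+\|u\|_4^4+\iu\|u\|_2^2=\iu\theta\int_\T f\bar u\,dx .
\]
The imaginary part yields $\|u\|_2\le\theta\|f\|_2$, and the real part then yields $\langle Au,u\rangle\le\|f\|_2^2$. The bound follows from \eqref{garding}. The only zero of $\Phi_0$ is $0$, and $\Phi_0'(0)=I$. Homotopy invariance gives the degree.
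\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\rho_1<\rho_2<\rho_3$ be the roots of $P$, and let $u_1,u_2,u_3$ be the corresponding constants. We work with even functions, $c=0$, $f=f_0$ and $d=-\tau$, where $\tau>0$ will be chosen. The derivative
\[
\Phi_1'(u_j)h=(A+\iu)^{-1}\bigl((A+\iu+2\rho_j)h+u_j^2\bar h\bigr)
\]
leaves each real plane $\C\cos(kx)$, $k\ge0$, invariant. Its determinant on this plane has the sign of $\chi_j(\tau k^2)$, where
\[
\chi_j(y)=(y-\zeta+2\rho_j)^2+1-\rho_j^2 .
\]
If none of these numbers is zero, then $u_j$ is a nondegenerate zero of $\Phi_1$ with index $\prod_{k\ge0}\operatorname{sign}\chi_j(\tau k^2)$.

Put $\chi=\chi_1\chi_2\chi_3$. Since $\chi_j(0)=P'(\rho_j)$, we have $\chi(0)<0$, while $\chi(y)>0$ for large $y$. Let $y_*=\sup\{y>0:\chi(y)<0\}$. For $\tau$ slightly below $y_*$ we have $\chi(\tau)<0$ and $4\tau>y_*$. Only finitely many such $\tau$ satisfy $\chi(\tau k^2)=0$ for some $k\ge2$. Hence there are $0<\tau_1<\tau_2$ such that
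\[
\chi(\tau)<0\quad\text{and}\quad\chi(\tau k^2)>0\ \text{ for all } k\ge2,\qquad\tau\in[\tau_1,\tau_2].
\]
For these $\tau$ the product of the three indices is $+1$, so their sum is $3$ or $-1$. The total degree is $1$ by Lemma~\ref{lem:degree}. Therefore $\Phi_1$ has a further zero $w_\tau$, which is non-constant.

Let $d_0=(\sqrt{\tau_2}-\sqrt{\tau_1})^2$. If $0<|d|<d_0$, there is $n\in\N$ with $\tau:=|d|n^2\in[\tau_1,\tau_2]$. Then $w_\tau(nx)$ is the required solution.
\end{proof}

\section{Proof of the stability results}\label{sec:stab}

\subsection{Preliminary notes}

Let $u_*\in H^2$ be any stationary solution of \eqref{abstract} and put $\rho=|u_*|^2$, which may now depend on $x$. For $u=u_*+v$ define real functions $p,q,s$ by
\[
p+\iu q=\bar u_*v,\qquad s=|u|^2-\rho=2p+|v|^2 .
\]
Note that $p^2+q^2=\rho|v|^2$. Since $|u|^2u-\rho u_*=\rho v+su$, the difference $v$ solves
\begin{equation}\label{veq}
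\partial_tv=\iu G-v,\qquad G=Av+\rho v+su .
\end{equation}
For $\alpha\in\R$ we introduce the functional and the linear operator
\[
E_\alpha(v)=\langle Av,v\rangle+\int_\T(\rho+\alpha)|v|^2+\frac{s^2}2\,dx,\qquad
S_\alpha=A+\alpha+\frac{3-\alpha^2}{4}\rho .
\]
All stability results come from the next identity.

\begin{Lemma}\label{lem:identity}
Every solution of \eqref{veq} satisfies $\frac{d}{dt}E_\alpha(v)=-2D_\alpha(v)$, where
\[
D_\alpha(v)=\langle S_\alpha v,v\rangle+\int_\T X^2+Y^2\,dx,\qquad X=s-\frac{p+\alpha q}{2},\quad Y=\frac{\alpha p-q}{2}.
\]
Moreover,
\begin{equation}\label{EvsD}
E_\alpha(v)=\langle S_\alpha v,v\rangle+\int_\T\frac{1+\alpha^2}{4}\rho|v|^2+\frac{s^2}{2}\,dx
\le D_\alpha(v)+\frac{1+\alpha^2}{2}\int_\T\rho|v|^2\,dx .
\end{equation}
\end{Lemma}

\begin{proof}
By Appendix~\ref{app:cauchy} it suffices to consider $H^2$-solutions. The $L^2$-gradient of $E_\alpha$ is $2(G+\alpha v)$, and $\langle G,\iu G\rangle=0$. Hence
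\[
-\frac12\frac{d}{dt}E_\alpha(v)=\langle G+\alpha v,\,v-\iu G\rangle=\langle G,v\rangle+\alpha\|v\|_2^2-\alpha\langle v,\iu G\rangle .
\]
We have $\RT(u\bar v)=p+|v|^2=s-p$ and $\RT(\iu u\bar v)=q$. Since $\langle v,\iu Av\rangle=0$, this gives
\begin{equation}\label{raw}
-\frac12\frac{d}{dt}E_\alpha(v)=\langle Av,v\rangle+\int_\T(\rho+\alpha)|v|^2+s^2-s(p+\alpha q)\,dx .
\end{equation}
From $(p+\alpha q)^2+(\alpha p-q)^2=(1+\alpha^2)\rho|v|^2$ we obtain
\[
s^2-s(p+\alpha q)=X^2+Y^2-\frac{1+\alpha^2}{4}\rho|v|^2 ,
\]
so the right-hand side of \eqref{raw} equals $D_\alpha(v)$. The equality in \eqref{EvsD} is the definition of $S_\alpha$. The inequality follows from
\[
\frac{s^2}{2}\le X^2+\frac{(p+\alpha q)^2}4\le X^2+\frac{1+\alpha^2}{4}\rho|v|^2 .\qedhere
\]
\end{proof}

Global stability is thereby reduced to the lowest eigenvalue of a scalar Schr\"odinger operator.

\begin{Proposition}\label{prop:test}
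\begin{itemize}
\item[(i)] If $S_\alpha\ge\delta$ for some $\alpha\in\R$ and $\delta>0$, then $u_*$ is globally exponentially attracting with rate
\[
\gamma=\frac{\delta}{\delta+\frac12(1+\alpha^2)\|\rho\|_\infty}.
\]
\item[(ii)] If $A+\sqrt3\ge0$, then $u_*$ is globally attracting.
\end{itemize}
\end{Proposition}

\begin{proof}
Part (i): We have $D_\alpha\ge\delta\|v\|_2^2$, so \eqref{EvsD} gives $\gamma E_\alpha\le D_\alpha$. Thus $E_\alpha(v(t))\le\eu^{-2\gamma t}E_\alpha(v(0))$. By \eqref{garding} and \eqref{EvsD},
\[
C^{-1}\|v\|_{H^1}^2\le\langle S_\alpha v,v\rangle\le E_\alpha(v)\le C\bigl(\|v\|_{H^1}^2+\|v\|_{H^1}^4\bigr).
\]
This proves global existence and the decay estimate.

Part (ii): Take $\alpha=\sqrt3$ and drop the index. Then $S=A+\sqrt3\ge0$. Since $|v|^4=(s-2p)^2\le2s^2+8\rho|v|^2$, the equality in \eqref{EvsD} gives
\[
E(v)\ge\langle Sv,v\rangle+\tfrac18\|v\|_4^4 .
\]
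With \eqref{garding} this yields $\|v\|_{H^1}^2\le C(E+\sqrt E)$. As $E$ does not increase, solutions are global. Next, $X-\sqrt3\,Y=s-2p=|v|^2$, so that $\|v\|_4^4\le4D$. The inequality in \eqref{EvsD} now gives
\[
E\le D+2\|\rho\|_2\|v\|_4^2\le D+4\|\rho\|_2\sqrt D .
\]
Hence $\frac{d}{dt}E\le-2\psi(E)$, where $\psi$ is the inverse of the increasing function $r\mapsto r+4\|\rho\|_2\sqrt r$. It follows that $E(v(t))\to0$, uniformly for bounded $E(v(0))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Let $u_*$ be a constant solution, $c=0$ and $\alpha=2/\rho$. Then
\begin{equation}\label{Sconst}
S_\alpha=-|d|\partial_x^2+\delta,\qquad\delta=\frac{3\rho}4+\frac1\rho-\zeta .
\end{equation}
On the other hand,
\[
P(r)=(r-\rho)Q(r),\qquad Q(r)=r^2+(\rho-2\zeta)r+1+(\zeta-\rho)^2 ,
\]
and the discriminant of $Q$ is
\[
(\rho-2\zeta)^2-4-4(\zeta-\rho)^2=-4\rho\delta .
\]
If $\Theta<0$, the roots of $Q$ are not real, so $\delta>0$. Part (i) follows from Proposition~\ref{prop:test}(i).

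If $\Theta=0$, all roots of $P$ are real and two of them coincide. We choose the root $\rho$ so that $Q$ has a double root. Then $\delta=0$ and
\[
D_\alpha(v)=|d|\|v'\|_2^2+\int_\T X^2+Y^2\,dx\ge0 .
\]
Since $\rho$ is a positive constant, $E_\alpha$ controls $\|v\|_{H^1}^2$ by \eqref{EvsD}. Hence $v$ is global and bounded in $H^1$, the function $E_\alpha(v(t))$ has a limit, and $D_\alpha(v(t))$ is integrable on $(0,\infty)$.

By \eqref{veq}, $\partial_tv$ is bounded in $H^{-1}$. By interpolation, $t\mapsto v(t)$ is uniformly continuous with values in $C(\T)$, and its range is relatively compact there. Let $v_{\rm av}$ be the mean of $v$. The function
\[
t\mapsto\|v-v_{\rm av}\|_2^2+\int_\T X^2+Y^2\,dx
\]
is uniformly continuous and, by Poincar\'e's inequality, integrable. Therefore it tends to $0$. So every limit point of $v(t)$ in $C(\T)$ is a constant with $X=Y=0$. These two equations say that $q=\alpha p$ and
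\[
2p+\frac{1+\alpha^2}{\rho}p^2=\frac{1+\alpha^2}{2}p ,
\]
and they have at most two solutions. The set of limit points is connected, so $v(t)$ converges uniformly to a constant $v_\infty$.

All terms of $E_\alpha(v(t))$ other than $|d|\|v'(t)\|_2^2$ now converge. Hence this term converges too, and its limit is $0$ because it is integrable. Thus $v(t)\to v_\infty$ in $H^1$. Integrating \eqref{veq} over $(t,t+1)$ and letting $t\to\infty$ shows that $u_*+v_\infty$ is stationary. \qed

\subsection{Proof of Theorem~\ref{thm:line}}

Keep $\alpha=2/\rho$ and consider the densities
\[
e=|d||v_x|^2+(\rho-\zeta+\alpha)|v|^2+\frac{s^2}2,\qquad m=|d||v_x|^2+\delta|v|^2+X^2+Y^2 .
\]
The algebra behind \eqref{EvsD} is pointwise, so $m\ge\gamma e$ and $e\ge|d||v_x|^2+\delta|v|^2$. For $y\in\R$ and $0<\kappa\le1$ put $\omega(x)=\eu^{-\kappa|x-y|}$. We repeat the computation in Lemma~\ref{lem:identity} with the weight $\omega$. This is justified by first cutting off $\omega$ and using $M<\infty$. The integrations by parts produce
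\[
\frac{d}{dt}\int_\R\omega e\,dx=-2\int_\R\omega m\,dx-2|d|\RT\int_\R\omega'\,\bar v_x\bigl(v_t+(1+\iu\alpha)v\bigr)\,dx .
\]
Since $|\omega'|\le\kappa\omega$, the last term is at most
\[
\int_\R\omega|d||v_x|^2\,dx+C\kappa^2\int_\R\omega\bigl(|v_t|^2+|v|^2\bigr)\,dx\le\int_\R\omega m\,dx+C\kappa .
\]
Here we used that $v$ and, by the equation, $v_t$ are bounded in $L^2$ on unit intervals in terms of $M$. Likewise $\int\omega e\,dx\le C/\kappa$ at $t=0$. Gronwall's lemma gives
\[
\int_\R\omega e(t)\,dx\le C\bigl(\kappa^{-1}\eu^{-\gamma t}+\kappa\bigr).
\]
For given $t$ choose $\kappa=\eu^{-\gamma t/2}$. Since $\omega\ge\eu^{-1}$ on $(y,y+1)$, Sobolev's inequality yields $|v(y,t)|^2\le C\eu^{-\gamma t/2}$, with $C$ independent of $y$. If $J=\R$, we apply this estimate with initial time $-T$ and let $T\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:sqrt3}}

A stationary solution exists by Lemma~\ref{lem:degree}. For $\alpha=\sqrt3$ the operator $S_\alpha=A+\sqrt3\ge\sqrt3-\zm$ does not depend on this solution. If $\zm\le\sqrt3$, both assertions follow from Proposition~\ref{prop:test}.

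If $\zm>\sqrt3$, choose $k$ with $\zeta^{(k)}=\zm$ and $f_0$ with $\Theta(\zm,f_0)>0$. For $f=f_0\eu^{\iu kx}$ there are three stationary solutions of the form $a\eu^{\iu kx}$, so none is globally attracting. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}

For each $R>0$ let $u_R$ be any stationary solution. By Lemma~\ref{lem:degree}, $\|u_R\|_\infty\le CR$. With $\alpha=\zm+1$ we get $S_\alpha\ge1-CR^2$, and Proposition~\ref{prop:test}(i) applies for small $R$.

For large $R$ put $h=R^{-2/3}$ and $w_R=R^{-1/3}u_R$. Then $w_R\in C^2$ solves
\[
h(A+\iu)w_R+|w_R|^2w_R=\iu g .
\]
Let $\varphi$ be smooth and $z=w_R-\varphi$. Then
\[
h(A+\iu)z+|w_R|^2w_R-|\varphi|^2\varphi=r,\qquad r:=\iu g-|\varphi|^2\varphi-h(A+\iu)\varphi .
\]
We multiply by $\bar z$ and take the real part at a maximum point of $|z|$. There we have $-\RT(z''\bar z)\ge|z'|^2$. Moreover,
\[
\RT\bigl((|w_R|^2w_R-|\varphi|^2\varphi)\bar z\bigr)=\tfrac12\bigl(|w_R|^2+|\varphi|^2\bigr)|z|^2+\tfrac12\bigl(|w_R|^2-|\varphi|^2\bigr)^2\ge\tfrac14|z|^4 .
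\]
Consequently
\[
\tfrac14\|z\|_\infty^4\le h\Bigl(|\zeta|+\frac{c^2}{4|d|}\Bigr)\|z\|_\infty^2+\|r\|_\infty\|z\|_\infty ,
\]
and so $\limsup_{R\to\infty}\|w_R-\varphi\|_\infty^3\le4\|\iu g-|\varphi|^2\varphi\|_\infty$. The function $w_\infty=\iu g|g|^{-2/3}$ is continuous and satisfies $|w_\infty|^2w_\infty=\iu g$. Letting $\varphi$ tend to $w_\infty$ uniformly shows that $w_R\to w_\infty$ uniformly.

We claim that $S_0=A+\frac34R^{2/3}|w_R|^2\ge1$ for large $R$. Otherwise there are $R_n\to\infty$ and $\varphi_n\in H^1$ with $\|\varphi_n\|_2=1$ and
\[
\langle A\varphi_n,\varphi_n\rangle+\tfrac34R_n^{2/3}\int_\T|w_{R_n}|^2|\varphi_n|^2\,dx\le1 .
\]
By \eqref{garding} the sequence $\varphi_n$ is bounded in $H^1$, and the integral tends to $0$. A subsequence converges uniformly to a continuous function $\varphi_\infty\not\equiv0$ with $w_\infty\varphi_\infty\equiv0$. Then $g$ vanishes on an interval, a contradiction. Proposition~\ref{prop:test}(i) completes the proof. \qed

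\subsection{Proof of Theorem~\ref{thm:ext}}

Now $c=0$, the state $u_*$ is constant, and \eqref{veq} has the additional term $\epsilon Vv_x$. Put $\beta=\rho-\zeta+\alpha$. Since
\[
2\RT\bigl((G+\alpha v)\bar v_x\bigr)=\partial_x\Bigl(-|d||v_x|^2+\beta|v|^2+\frac{s^2}{2}\Bigr),
\]
an integration by parts shows that \eqref{raw} is replaced by
\begin{align*}
-\frac12\frac{d}{dt}E_\alpha(v)=\int_\T&\Bigl(1-\frac{\epsilon V'}2\Bigr)|d||v_x|^2+\Bigl(1+\frac{\epsilon V'}2\Bigr)\beta|v|^2\\
&+\Bigl(1+\frac{\epsilon V'}4\Bigr)s^2-s(p+\alpha q)\,dx .
\end{align*}
Choose $\alpha=2\sigma/\rho$. Then \eqref{extcond} is equivalent to $4\sigma\beta>(1+\alpha^2)\rho$, and in particular $\beta>0$. The integrand is at least
\[
\Bigl(1-\frac b2\Bigr)\bigl(|d||v_x|^2+\beta|v|^2\bigr)+\Bigl(1-\frac b4\Bigr)s^2-\sqrt{(1+\alpha^2)\rho}\,|v||s| .
\]
This is a positive definite quadratic form in $(\sqrt{|d|}\,|v_x|,|v|,|s|)$. Hence $\frac{d}{dt}E_\alpha\le-2\gamma'E_\alpha$ for some $\gamma'>0$, and we conclude as in Proposition~\ref{prop:test}(i). Finally, for $\sigma>1/4$ the minimum over $\rho>0$ of the right-hand side of \eqref{extcond} is $\sqrt{4\sigma-1}$. \qed

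\appendix

\section{The Cauchy problem}\label{app:cauchy}

In all cases above, $v=u-u_*$ solves
\[
\partial_tv=Bv+\iu N(v),\qquad B=\iu A-1+\epsilon V\partial_x,\qquad N(v)=|u_*+v|^2(u_*+v)-|u_*|^2u_* ,
\]
with $u_*\in H^2$, and with $\epsilon=0$ unless $u_*$ is constant. The operator $\iu A$ is skew-adjoint on $L^2$. The operator $\epsilon V\partial_x-\frac12\|\epsilon V'\|_\infty$ is dissipative and has relative bound $0$ with respect to $A$. By \cite[Theorem III.2.7]{EN}, $B$ generates a $C_0$-semigroup on $L^2$, as was also shown in \cite{BPR}. It restricts to a $C_0$-semigroup on the domain $H^2$ and, by interpolation, on $H^1$.

The map $N$ is locally Lipschitz on $H^1$ and on $H^2$, and $\|N(v)\|_{H^2}\le C(\|v\|_{H^1})\|v\|_{H^2}$. The contraction principle therefore gives a unique maximal solution in $C([0,T),H^1)$. It depends continuously on the initial value and is global if it stays bounded in $H^1$. If $v(0)\in H^2$, it belongs to $C([0,T),H^2)\cap C^1([0,T),L^2)$.

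For such solutions the computations of Section~\ref{sec:stab} are valid. The functional $E_\alpha$ and the expressions for its derivative are continuous on $H^1$. So the identities, integrated in time, extend by density to all $H^1$-solutions. Their integrands are continuous in $t$, which gives back the differential form.

\section{Higher dimensions}\label{app:dim}

Let $\Omega$ be a flat torus or a smooth bounded domain of dimension at most three. Let $A=-\Delta+W$, where $W$ is real and bounded, with periodic, Neumann or Dirichlet conditions. Denote its lowest eigenvalue by $\lambda_1$. A global strong solution of
\begin{equation}\label{higher}
\partial_tu=\iu\bigl(Au+|u|^2u\bigr)-u+f,\qquad f\in L^2(\Omega),
\end{equation}
is one in $C([0,\infty),\operatorname{dom}A)\cap C^1([0,\infty),L^2)$.

\begin{Theorem}
\begin{itemize}
\item[(i)] If $\lambda_1\ge-\sqrt3$, then \eqref{higher} has exactly one stationary solution for each $f$, and every global strong solution converges to it in $H^1$.
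\item[(ii)] For periodic or Neumann conditions, the same conclusion holds if $W=-\zeta$, $f=f_0$ and $\Theta(\zeta,f_0)<0$.
\item[(iii)] For periodic or Neumann conditions and $\lambda_1<-\sqrt3$, there is an $f$ with at least two stationary solutions.
\end{itemize}
\end{Theorem}

\begin{proof}
We replace $H^1(\T)$ by the form domain of $A$. The proof of Lemma~\ref{lem:degree} and the estimates in Lemma~\ref{lem:identity} and Proposition~\ref{prop:test} use only the self-adjointness of $A$, the bounds \eqref{garding} with $\zm=-\lambda_1$, the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$, and the compactness of $H^2\subset H^1$. All of these hold on $\Omega$. This gives (i), and (ii) follows from the analogue of \eqref{Sconst}.

For (iii), let $\varphi$ be a real eigenfunction for $\lambda_1$, scaled so that $\kappa:=-\lambda_1-\varphi^2/4>\sqrt3$ on $\overline\Omega$. Put
\[
a=\Bigl(\frac{\kappa+\sqrt{\kappa^2-3}}6\Bigr)^{1/2},\qquad w=a-\frac{\iu}{2a},\qquad u_\pm=w\pm\frac\varphi2 .
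\]
Then $u_\pm\in\operatorname{dom}A$ and $2|w|^2+w^2=\kappa-\iu$. Hence
\[
(A+\iu)(u_+-u_-)+|u_+|^2u_+-|u_-|^2u_-=\Bigl(\lambda_1+\iu+2|w|^2+w^2+\frac{\varphi^2}{4}\Bigr)\varphi=0 .
\]
So $u_+$ and $u_-$ are stationary solutions for the same $f\in L^2$.
\end{proof}

\end{document}
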